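\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage{enumerate}
\usepackage[DIV=12]{typearea}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Refined and bounded Littlewood identities]
{Refined and bounded Littlewood identities for spin Hall--Littlewood
functions with general boundary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate a five-parameter family of weighted sums of fully inhomogeneous
spin Hall--Littlewood functions as a single Pfaffian. The family contains the
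refined Littlewood identity of Gavrilova, the two identities of Fischer and
Gangl, and the product formula for stable spin Hall--Littlewood functions of
Chen--Ding and Gavrilova--Korotkikh. We also prove a bounded version, refined
independently at the smallest and the largest allowed part. Conversely, under
a mild growth condition, every sum with product weights that is a Pfaffian
independent of the inhomogeneity $s_1$ belongs to our family. The proofs take
place in a shuffle algebra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The spin Hall--Littlewood functions $F_\lambda$ of Borodin \cite{Bor17} and
Borodin--Petrov \cite{BP18} are rational deformations of the Hall--Littlewood
polynomials, with one parameter $s_r$ for each possible part $r\ge0$.
A \emph{Littlewood identity} evaluates a sum of such functions, weighted
according to the multiplicities of the parts of $\lambda$. For
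Hall--Littlewood polynomials, Warnaar \cite{War06} unified the classical
identities by means of two boundary parameters. A \emph{refined} identity
changes the weight of the zero parts and has a Pfaffian on the right
\cite{BWZJ15}, \cite{WZJ16}. A \emph{bounded} identity restricts the largest
part \cite[Ch.~III.5]{Mac95}, \cite{Ste90}, \cite{RW21}.

Three groups of results are known at the spin level.
\begin{itemize}
\item Gavrilova \cite{Gav21}, following the refined Cauchy identity of Petrov
\cite{Pet21}, proved a refined identity with one parameter $\gamma$ for
signatures with even multiplicities.
\item Fischer and Gangl \cite{FG26} proved two identities over all signatures.
One has a product on the right. The other has a Pfaffian and again one
refining parameter.
\item Chen and Ding \cite{CD21} and Gavrilova and Korotkikh \cite{GK26}
extended Warnaar's product formula to the stable functions, where $s_0=0$.
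The weights in \cite{GK26} are Al-Salam--Chihara polynomials.
\end{itemize}
The Pfaffian identities in the first two items hold at isolated values of the
boundary parameters, while the product formula in the third is not refined.
Here we obtain a refined identity for all values of the boundary parameters,
with two refining parameters, together with its bounded version. Fischer
\cite{Fis24} proved a bounded identity for a related family of polynomials
connected with alternating sign matrices. We know of no earlier bounded
identity for inhomogeneous $F_\lambda$.

\subsection{Refined and bounded Littlewood identities}

Fix $t\in(0,1)$ and put
\begin{equation}\label{phi}
\rho_k(u)=\prod_{j=0}^{k-1}\frac{u-s_j}{1-s_ju},\qquad
\phi_k(u)=\frac{\rho_k(u)}{1-s_ku}.
\end{equation}
For a signature $\lambda=(\lambda_1\ge\dots\ge\lambda_N\ge0)$,
\begin{equation}\label{F}
F_\lambda(u_1,\dots,u_N)=(1-t)^N\sum_{\sigma\in S_N}\sigma\Biggl(
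\prod_{i<j}\frac{u_i-tu_j}{u_i-u_j}\prod_{i=1}^N\phi_{\lambda_i}(u_i)\Biggr).
\end{equation}

\emph{The weights.} Let $\tau=(a,b,c)\in\mathbb C^3$ and write
$\tau'=(b,a,c)$. For $s,\delta,\eta\in\mathbb C$ define
$w=w^\tau_{s,\delta,\eta}$ by $w(0)=1$, $w(1)=a+bs+\delta$ and, for $m\ge1$,
\begin{equation}\label{rec}
w(m+1)=(a+bst^m)\,w(m)
+\bigl(c(1-t^m)(1-s^2t^{m-1})+\eta t^{m-1}\bigr)\,w(m-1).
\end{equation}
Choosing $\delta$ and $\eta$ is the same as choosing $w(1)$ and $w(2)$ freely.
For $\delta=\eta=0$ these are the Al-Salam--Chihara weights, since
\eqref{rec} is then equivalent to
\begin{equation}\label{ASC}
\sum_{m\ge0}\frac{w^\tau_{s,0,0}(m)}{(t;t)_m}\,z^m
=\prod_{k\ge0}\frac{1+bst^kz-cs^2t^{2k}z^2}{1-at^kz-ct^{2k}z^2}.
\end{equation}

\emph{The Pfaffian.} Given a skew-symmetric function $A(u,v)$ and a function
$B(u)$, let $\Pf_N[A,B]$ be the Pfaffian of $(A(u_i,u_j))_{i,j=1}^N$. For odd
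$N$ this matrix is first bordered by a last column
$(B(u_1),\dots,B(u_N),0)$ and the opposite row. We call
\begin{equation}\label{pfseq}
\prod_{1\le i<j\le N}\frac{1-tu_iu_j}{u_i-u_j}\;\Pf_N[A,B],
\qquad N=0,1,2,\dots,
\end{equation}
a \emph{Pfaffian sequence}. It is determined by its terms with $N=1,2$. Let
$P^\tau_{s,\delta,\eta}$ be the Pfaffian sequence with
\begin{equation}\label{AB}
\begin{split}
g(u)&=\frac{a+bu}{1-u^2},\qquad B(u)=(1-su)g(u)+\delta,\\
A(u,v)&=(1-su)(1-sv)\,\frac{u-v}{1-uv}
\Bigl(g(u)g(v)+\frac{c(1-t)}{1-tuv}\Bigr)\\
&\qquad+\eta\,\frac{u-v}{1-tuv}
+\delta\bigl((u-s)g(u)-(v-s)g(v)\bigr).
\end{split}
\end{equation}
Finally, let $\tau_r=\tau$ for even $r$ and $\tau_r=\tau'$ for odd $r$.

\begin{theorem}[Refined identity]\label{thm:ref}
Let $a,b,c,\delta,\eta$ be arbitrary. Put $w_0=w^\tau_{s_0,\delta,\eta}$ and
$w_r=w^{\tau_r}_{s_r,0,0}$ for $r\ge1$. Let $N\ge0$, and let $u_1,\dots,u_N$
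be distinct numbers with
\begin{equation}\label{adm}
\Bigl|\frac{u_i-s_r}{1-s_ru_i}\Bigr|\le\theta<1\qquad\text{for all $i$ and $r$.}
\end{equation}
Then the following series converges absolutely, and
\begin{equation}\label{main}
\sum_{\lambda}\prod_{r\ge0}\frac{w_r(m_r(\lambda))}{(t;t)_{m_r(\lambda)}}\,
F_\lambda(u_1,\dots,u_N)
=\prod_{i=1}^N\frac1{1-s_0u_i}\;P^\tau_{s_0,\delta,\eta}(u_1,\dots,u_N).
\end{equation}
\end{theorem}

One of the five parameters is an overall scale. The main theorem of
\cite{Gav21} is the case $\tau=(0,0,1)$, $\delta=0$, with $N$ even. The other
identities listed above are recovered in Section~\ref{sec:spec}.

\begin{theorem}[Bounded identity]\label{thm:bdd}
Let $M\ge1$. Keep the weights $w_0,\dots,w_{M-1}$ of Theorem~\ref{thm:ref},
and put $w_M=w^{\tau_M}_{s_M,\tilde\delta,\tilde\eta}$ with arbitrary
$\tilde\delta,\tilde\eta$. Then, as rational functions,
\begin{multline}\label{bdd}
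\sum_{\lambda:\,\lambda_1\le M}\ \prod_{r=0}^M
\frac{w_r(m_r(\lambda))}{(t;t)_{m_r(\lambda)}}\,F_\lambda(u_1,\dots,u_N)\\
=\sum_{I\sqcup J=[N]}\ \prod_{i\in I,\,j\in J}\frac{u_i-tu_j}{u_i-u_j}
\prod_{i\in I}\phi_M(u_i)\prod_{j\in J}\phi_0(u_j)\;
P^{\tau_M}_{s_M,\tilde\delta,\tilde\eta}(u_I^{-1})\,
P^{\tau}_{s_0,\delta,\eta}(u_J).
\end{multline}
\end{theorem}

As in the classical bounded identities, the right-hand side has $2^N$ terms,
whatever the bound $M$.

The right-hand side of \eqref{main} does not involve $s_1,s_2,\dots$. The
next theorem shows that independence of $s_1$ alone already forces our
weights in every column $r\ge1$.

\begin{theorem}[Uniqueness of the weights]\label{thm:uniq}
Let $s_r\in[-\theta,\theta]$ with $\theta<1$. Let $w_0,w_1,\dots$ be any
sequences with $w_r(0)=1$ and $\sup_r|w_r(m)|<\infty$ for each $m$. Denote the
left-hand side of \eqref{main} by $Z_N$, where $|u_i|<1$. Let $s_1$ run over
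an infinite set, with $w_1$ depending on $s_1$ in any way and all other data
fixed.
\begin{enumerate}[\bf1.]
\item All $Z_N$ are independent of $s_1$ if and only if there is a triple
$\tau$ with $w_r=w^{\tau_r}_{s_r,0,0}$ for every $r\ge1$.
\item In that case, $(Z_N)_{N\ge0}$ is a Pfaffian sequence if and only if
$w_0=w^\tau_{s_0,\delta,\eta}$ for some $\delta,\eta$.
\end{enumerate}
\end{theorem}

The functions of \cite{BP18} carry a second family of inhomogeneities
$\xi_r$, which are set equal to $1$ in \cite{Gav21} and \cite{FG26}.
Theorem~\ref{thm:xi} extends \eqref{main} and \eqref{bdd} to certain
infinite-dimensional families with $\xi_r\ne1$.

\subsection{Sketch of proof}

A sum with product weights is an ordered product in a shuffle algebra, with
one factor for each value of the parts. Everything then reduces to one
relation, which adds a single factor (Proposition~\ref{prop:key}). Comparing
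poles shows that this relation holds for \emph{some} weight $w$. Restricting
it to the hypersurface $tu_1u_2=1$ produces the recurrence \eqref{rec}.
Iteration gives Theorem~\ref{thm:ref}, and the symmetry $u\mapsto1/u$ gives
Theorem~\ref{thm:bdd}.

Several ingredients come from earlier work. Characterizing a function by its
recursions is the Izergin--Korepin method \cite{Ize87}, applied to Pfaffians
in \cite{Kup02}, \cite{WZJ16}, \cite{Gav21}. A recurrence for $F_\lambda$
combined with interpolation is used in \cite{FG26}. Shuffle products go back
to Feigin and Odesskii \cite{FO97}, and Garbali, de Gier, Mead and Wheeler
\cite{GGMW23} applied them to the six vertex model in a triangle. Up to
elementary factors, the unrefined Pfaffian $P^\tau_{0,0,0}$ is the partition
function of that model \cite[Theorem~4.8]{GGMW23}; see also \cite{BFK23}.
Our proofs do not rely on the results of these papers.

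\subsection{Notation}

We write $m_r(\lambda)$ for the number of parts of $\lambda$ equal to $r$,
and $(x;t)_m=\prod_{k=0}^{m-1}(1-xt^k)$. For $I\subseteq[N]=\{1,\dots,N\}$ we
put $u_I=(u_i)_{i\in I}$ and $u_I^{-1}=(u_i^{-1})_{i\in I}$. For a sequence
$f=(f_N)_{N\ge0}$ of symmetric functions, $f(u_I)$ means $f_{|I|}(u_I)$.
We abbreviate $G^\tau=P^\tau_{0,0,0}$.

\subsection{Organization of the paper}

Section~\ref{sec:shuffle} expresses the sums through the shuffle product.
Theorems~\ref{thm:ref} and~\ref{thm:bdd} are proved in
Section~\ref{sec:proof}, and Theorem~\ref{thm:uniq} in
Section~\ref{sec:uniq}. Section~\ref{sec:xi} treats $\xi_r\neq1$, and
Section~\ref{sec:spec} discusses special cases.

\section{Shuffle product and spin Hall--Littlewood functions}
\label{sec:shuffle}

\subsection{Definition of the product}

Consider sequences $f=(f_N)_{N\ge0}$, where $f_N$ is a symmetric rational
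function of $N$ variables. Their shuffle product is
\begin{equation}\label{shuffle}
(f*h)_N=\sum_{I\sqcup J=[N]}f(u_I)\,h(u_J)
\prod_{i\in I,\,j\in J}\frac{u_i-tu_j}{u_i-u_j}.
\end{equation}
It is associative, with unit $\mathbf 1=(1,0,0,\dots)$. A sequence with
$f_0=1$ has the two-sided inverse $\sum_{k\ge0}(\mathbf 1-f)^{*k}$. Since
\eqref{shuffle} is symmetric, the factors $u_i-u_j$ create no poles.

For a function $\rho$ of one variable put
$(\rho\cdot f)_N=\rho(u_1)\cdots\rho(u_N)f_N$. For example, $(u-s)\cdot f$ has
terms $\prod_i(u_i-s)f_N$. Also put $(\iota f)_N=f_N(u_1^{-1},\dots,u_N^{-1})$.
Directly from \eqref{shuffle},
\begin{equation}\label{auto}
\rho\cdot(f*h)=(\rho\cdot f)*(\rho\cdot h),\qquad
\iota(f*h)=\iota h*\iota f.
\end{equation}
A numerical sequence $w$ defines the sequence of constant functions
$E[w]_N=w(N)$, which is fixed by $\iota$. In this notation
\begin{equation}\label{unref}
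P^\tau_{s,0,0}=(1-su)\cdot G^\tau .
\end{equation}

\subsection{Sums of spin Hall--Littlewood functions}

\begin{lemma}\label{lem:fact}
Let $w_0,\dots,w_M$ be any sequences with $w_r(0)=1$, and put
$T_r=\phi_r\cdot E[w_r]$. Then the left-hand side of \eqref{bdd} is the $N$-th
term of $T_M*T_{M-1}*\dots*T_0$.
\end{lemma}

\begin{proof}
View $\phi_k$ as a sequence concentrated in degree one. Then \eqref{F} reads
$F_\lambda=(1-t)^N\phi_{\lambda_1}*\dots*\phi_{\lambda_N}$. By
\cite[Ch.~III, (1.4)]{Mac95},
\[
\sum_{\sigma\in S_m}\sigma\Bigl(\prod_{i<j}\frac{u_i-tu_j}{u_i-u_j}\Bigr)
=\frac{(t;t)_m}{(1-t)^m}.
\]
Hence $T_r=\sum_m\frac{w_r(m)}{(t;t)_m}\bigl((1-t)\phi_r\bigr)^{*m}$, and it
remains to expand the product.
\end{proof}

\begin{lemma}\label{lem:spec}
Suppose that no $f_n$ has a pole along $u_n=s$, and let $w^+(m)=w(m+1)$. Then
\[
\bigl(((u-s)\cdot f)*E[w]\bigr)(u_1,\dots,u_{N-1},s)
=\bigl(((u-ts)\cdot f)*E[w^+]\bigr)(u_1,\dots,u_{N-1}).
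\]
\end{lemma}

\begin{proof}
At $u_N=s$ the terms of \eqref{shuffle} with $N\in I$ vanish. In the other
terms each $i\in I$ contributes $(u_i-s)\frac{u_i-ts}{u_i-s}=u_i-ts$.
\end{proof}

\section{Refined and bounded Littlewood identities. Proofs.}
\label{sec:proof}

\subsection{Properties of the Pfaffian}

Let $R_{1},R_{-1}$ be numbers and $Q$ a rational function. We say that a
sequence $f$ with $f_0=1$ has \emph{type} $(R_{\pm1},Q)$ if the following
properties hold for all $N$.
\begin{enumerate}[\bf1.]
\item $f_N\prod_i(1-u_i^2)\prod_{i<j}(1-u_iu_j)$ is a polynomial.
\item $f_N$ stays bounded as $u_1\to\infty$, the other variables being
generic.
\item For $\eps=\pm1$,
\[
\lim_{u_1\to\eps}(1-u_1^2)f_N
=R_\eps\prod_{j\ge2}\frac{\eps-tu_j}{\eps-u_j}\;f_{N-1}(u_2,\dots,u_N).
\]
\item We have
\[
\lim_{u_2\to1/u_1}(1-u_1u_2)f_N
=Q(u_1)\prod_{j\ge3}\frac{(u_1-tu_j)(u_1^{-1}-tu_j)}{(u_1-u_j)(u_1^{-1}-u_j)}
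\;f_{N-2}(u_3,\dots,u_N).
\]
\end{enumerate}

\begin{lemma}\label{lem:pf}
The sequences $P=P^\tau_{s,\delta,\eta}$ and $(u-s)\cdot G^{\tau'}$ have the
same type, namely
\begin{equation}\label{type}
\begin{split}
R_\eps&=(1-\eps s)(a+\eps b),\\
Q(u)&=(1-t)(1-su)(1-su^{-1})
\Bigl(\frac{a^2+b^2+ab(u+u^{-1})}{(1-u^2)(1-u^{-2})}+c\Bigr).
\end{split}
\end{equation}
Moreover, on the hypersurface $tu_1u_2=1$,
\begin{equation}\label{tuv}
P_N=t^{N-2}\bigl(\eta-ct(1-su_1)(1-su_2)\bigr)\,P_{N-2}(u_3,\dots,u_N).
\end{equation}
\end{lemma}

\begin{proof}
Write $\Pf_N=\Pf_N[A,B]$. Each index occurs once in each term of a Pfaffian.
So $\Pf_N\prod_i(1-u_i^2)\prod_{i<j}(1-u_iu_j)(1-tu_iu_j)$ is a polynomial. It
is antisymmetric, hence divisible by $\prod_{i<j}(u_i-u_j)$. This gives
property \textbf1. Property \textbf2 holds because $A(u,v)$, $B(u)$ and the
prefactor in \eqref{pfseq} are bounded at infinity.

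Let upper indices indicate omitted variables. Expansion along the first row
gives
\begin{equation}\label{row}
\Pf_N=\sum_{j=2}^N(-1)^jA(u_1,u_j)\Pf^{1,j}_{N-2}
+\mathbf 1_{N\text{ odd}}\,B(u_1)\Pf^{1}_{N-1}.
\end{equation}
We also have
\begin{equation}\label{border}
\sum_{j=2}^N(-1)^jB(u_j)\Pf^{1,j}_{N-2}
=\mathbf 1_{N\text{ even}}\,\Pf^{1}_{N-1}.
\end{equation}
For even $N$ this is expansion along the border. For odd $N$ the sum is the
Pfaffian of a matrix whose first and last rows are opposite, so it vanishes.

As $u\to\eps$, formulas \eqref{AB} give $(1-u^2)B(u)\to R_\eps$ and
$(1-u^2)A(u,v)\to\eps R_\eps B(v)$. By \eqref{row} and \eqref{border},
$(1-u_1^2)\Pf_N\to\eps^{N-1}R_\eps\Pf^1_{N-1}$. Since
$1-t\eps u_j=\eps(\eps-tu_j)$, property \textbf3 follows.

On each of the hypersurfaces $u_1u_2=1$ and $tu_1u_2=1$, only the term $j=2$
of \eqref{row} can be singular. Its contribution to $P_N$ is
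\[
P_2(u_1,u_2)\prod_{j\ge3}\frac{(1-tu_1u_j)(1-tu_2u_j)}{(u_1-u_j)(u_2-u_j)}\;
P_{N-2}(u_3,\dots,u_N).
\]
If $u_1u_2=1$, the $j$-th numerator equals $(u_1-tu_j)(u_2-tu_j)$, and
$(1-u_1u_2)P_2$ equals $Q(u_1)$. This is property \textbf4. If $tu_1u_2=1$,
the other terms are killed by the prefactor, every factor of the product
equals $t$, and $P_2=\eta-ct(1-su_1)(1-su_2)$. This is \eqref{tuv}.

It remains to treat $(u-s)\cdot G^{\tau'}$. For $s=\delta=\eta=0$ both $A$ and
$B$ are $O(1/u)$ at infinity. Hence $G^{\tau'}_N=O(1/u_1)$, which gives
property \textbf2. Multiplication by $u-s$ preserves the other three
properties. It multiplies $R_\eps$ by $\eps-s$ and $Q$ by $(u-s)(u^{-1}-s)$.
Now $(\eps-s)(b+\eps a)=(1-\eps s)(a+\eps b)$ and
$(u-s)(u^{-1}-s)=(1-su)(1-su^{-1})$, while the last factor of $Q$ is symmetric
in $a,b$. So the type is again \eqref{type}.
\end{proof}

\begin{lemma}\label{lem:type}
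Let $f$ and $h$ have the same type.
\begin{enumerate}[\rm(i)]
\item If $f_n=h_n$ for all $n<N$, then $h_N-f_N$ is a constant.
\item There is a sequence $w$ with $w(0)=1$ such that $h=f*E[w]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By properties \textbf1, \textbf3, \textbf4 and symmetry, $h_N-f_N$ has no
poles. So it is a polynomial, and by property \textbf2 it is constant.

(ii) For any $w$ with $w(0)=1$, the sequence $f*E[w]$ has the type of $f$.
Indeed, properties \textbf1 and \textbf2 are clear from \eqref{shuffle}. Only
the terms with $1\in I$ contribute to the limit in property \textbf3. In such
a term the factors $\frac{\eps-tu_j}{\eps-u_j}$ with $j\in I$ come from $f$,
and those with $j\in J$ come from \eqref{shuffle}. The same argument with
$1,2\in I$ gives property \textbf4.

Now $(f*E[w])_N$ equals $w(N)$ plus an expression involving only
$w(0),\dots,w(N-1)$. By (i) we can choose $w(1),w(2),\dots$ successively so
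that $(f*E[w])_N=h_N$.
\end{proof}

\subsection{Adding one column}

\begin{proposition}\label{prop:key}
For all $\tau,s,\delta,\eta$,
\begin{equation}\label{key}
P^\tau_{s,\delta,\eta}
=\bigl((u-s)\cdot G^{\tau'}\bigr)*E\bigl[w^\tau_{s,\delta,\eta}\bigr].
\end{equation}
\end{proposition}

\begin{proof}
In each degree both sides are polynomials in $s$, so we may assume $0<s<1$.
By Lemmas~\ref{lem:pf} and~\ref{lem:type},
$P=((u-s)\cdot G^{\tau'})*E[w]$ for some $w$ with $w(0)=1$. We must identify
$w$.

Apply Lemma~\ref{lem:spec} at the points $s,ts,t^2s,\dots$ in turn. These lie
in $(0,1)$, so no poles are met. We obtain
\begin{equation}\label{wn}
P_n(s,ts,\dots,t^{n-1}s)=w(n).
\end{equation}
In particular $w(1)=B(s)=a+bs+\delta$.

Next let $m\ge1$, $x=t^{m-1}s$ and $\tilde g(u)=(b+au)/(1-u^2)$. Applying the
lemma $m-1$ times gives
\begin{multline}\label{two}
P_{m+1}(u,v,s,ts,\dots,t^{m-2}s)
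=w(m+1)+w(m-1)\,(u-x)(v-x)\,G^{\tau'}_2(u,v)\\
+w(m)\,\frac{(u-x)(u-tv)\tilde g(u)-(v-x)(v-tu)\tilde g(v)}{u-v}.
\end{multline}
Restrict this to $tuv=1$. There $G_2^{\tau'}=-ct$ by \eqref{tuv}. Also
$(u-tv)\tilde g(u)=-(a+b/u)$, and likewise with $u$ and $v$ exchanged. So the
coefficient of $w(m)$ equals $-(a+btx)=-(a+bst^m)$. By \eqref{tuv} and
\eqref{wn}, the left-hand side of \eqref{two} equals
$t^{m-1}(\eta-ct(1-su)(1-sv))\,w(m-1)$. Therefore
\[
w(m+1)=(a+bst^m)w(m)
+\Bigl(\eta t^{m-1}+ct(u-x)(v-x)-ct^m(1-su)(1-sv)\Bigr)w(m-1).
\]
The terms containing $u+v$ cancel. Using $tuv=1$, we find
\[
t(u-x)(v-x)-t^m(1-su)(1-sv)=1+s^2t^{2m-1}-t^m-s^2t^{m-1}
=(1-t^m)(1-s^2t^{m-1}).
\]
Thus $w$ satisfies \eqref{rec}.
\end{proof}

The same relation determines the inverse of $G^\tau$.

\begin{lemma}\label{lem:inv}
The inverse of $G^\tau$ is $\bar G^\tau=u^{-1}\cdot\iota G^{\tau'}$. Moreover,
\begin{equation}\label{keybar}
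\iota P^\tau_{s,\delta,\eta}
=E\bigl[w^\tau_{s,\delta,\eta}\bigr]*\bigl((1-su)\cdot\bar G^\tau\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Applying $\iota$ to \eqref{key} gives \eqref{keybar}. Take $\delta=\eta=0$ and
write $E=E[w^\tau_{s,0,0}]$. By \eqref{unref}, the two relations become
\[
(1-su)\cdot G^\tau=\bigl((u-s)\cdot G^{\tau'}\bigr)*E,\qquad
(u-s)\cdot\bar G^{\tau'}=E*\bigl((1-su)\cdot\bar G^\tau\bigr).
\]
Put $H^\tau=G^\tau*\bar G^\tau$. Then
\[
(1-su)\cdot H^\tau
=\bigl((u-s)\cdot G^{\tau'}\bigr)*E*\bigl((1-su)\cdot\bar G^\tau\bigr)
=(u-s)\cdot H^{\tau'} .
\]
In degree $N$ this is a polynomial identity in $s$, and $H^\tau,H^{\tau'}$ do
not depend on $s$. Setting $s=u_1$ shows that $H^\tau_N=0$ for $N\ge1$. Hence
$H^\tau=\mathbf 1$.
\end{proof}

\subsection{Summation over the columns}

Let $P=P^\tau_{s_0,\delta,\eta}$ and $T_r=\phi_r\cdot E[w_r]$. Note that
$(1-s_ru)\phi_r=\rho_r$ and $(u-s_r)\phi_r=\rho_{r+1}$. Multiplying
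\eqref{key} by $\phi_r$ and using \eqref{unref}, we get
\begin{equation}\label{step}
\phi_0\cdot P=(\rho_1\cdot G^{\tau_1})*T_0,\qquad
\rho_r\cdot G^{\tau_r}=(\rho_{r+1}\cdot G^{\tau_{r+1}})*T_r\quad(1\le r<M).
\end{equation}
Hence $\phi_0\cdot P=(\rho_M\cdot G^{\tau_M})*T_{M-1}*\dots*T_0$. By
Lemma~\ref{lem:inv},
\begin{equation}\label{partial}
T_{M-1}*\dots*T_0=(\rho_M\cdot\bar G^{\tau_M})*(\phi_0\cdot P).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:bdd}]
Let $\tilde P=P^{\tau_M}_{s_M,\tilde\delta,\tilde\eta}$. Multiplying
\eqref{keybar} by $\phi_M$ gives
$\phi_M\cdot\iota\tilde P=T_M*(\rho_M\cdot\bar G^{\tau_M})$. Together with
\eqref{partial}, this yields
\[
T_M*T_{M-1}*\dots*T_0=(\phi_M\cdot\iota\tilde P)*(\phi_0\cdot P).
\]
By Lemma~\ref{lem:fact} and \eqref{shuffle}, the $N$-th term of this equality
is \eqref{bdd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ref}]
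The function $y(u)=(u-s)/(1-su)$ satisfies $y(u)y(1/u)=1$. So \eqref{adm}
implies $u_iu_j\ne1$ for all $i\le j$. The components of $P$ and $G^{\tau_M}$
are therefore finite at our point, by property \textbf1. So are those of
$\bar G^{\tau_M}=\sum_k(\mathbf 1-G^{\tau_M})^{*k}$. The triple $\tau_M$ takes
at most two values, and $|\rho_M(u_i)|\le\theta^M$. Thus, as $M\to\infty$, only
the term $I=\varnothing$ survives on the right of \eqref{partial}. By
Lemma~\ref{lem:fact}, the partial sums over $\lambda_1<M$ converge to the
right-hand side of \eqref{main}.

For absolute convergence we use
\[
\frac{1-u^2}{1-su}=1-u\,y(u),\qquad \frac{s(1-u^2)}{1-su}=u-y(u).
\]
These show that $1/(1-s_ru_i)$ and $s_r/(1-s_ru_i)$ are bounded uniformly in
$r$. For $r\ge1$, the weight $w_r(m)$ is a polynomial in $s_r$ of degree at
most $m$, whose coefficients depend only on the parity of $r$. So
$w_r(|I|)/\prod_{i\in I}(1-s_ru_i)$ is bounded in $r$ for each $I\subseteq[N]$.
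By \eqref{F}, the term of \eqref{main} indexed by $\lambda$ is
$O(\theta^{\lambda_1+\dots+\lambda_N})$.
\end{proof}

\section{Uniqueness of the weights}\label{sec:uniq}

In this section we prove Theorem~\ref{thm:uniq}. Let $Z^{(r)}$ be the sequence
of sums formed from $(s_r,s_{r+1},\dots)$ and $(w_r,w_{r+1},\dots)$, so that
$Z=Z^{(0)}$. Since the $s_r$ are real and $|s_r|\le\theta$, a bound of the form
\eqref{adm} holds on every compact subset of the unit disc. The series
therefore converge uniformly on tori with distinct radii less than $1$. By the
maximum principle they define holomorphic functions on the unit polydisc.
Formula \eqref{shuffle} makes sense for such functions, and
Lemma~\ref{lem:fact} gives
\begin{equation}\label{tail}
(1-s_ru)\cdot Z^{(r)}=\bigl((u-s_r)\cdot Z^{(r+1)}\bigr)*E[w_r].
\end{equation}

\begin{lemma}\label{lem:cancel}
Let $|s|<1$. Let $f$ be a sequence of symmetric functions holomorphic on the
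unit polydisc, with $f_0=1$, and let $w(0)=1$. Then $((u-s)\cdot f)*E[w]$
determines both $f$ and $w$.
\end{lemma}

\begin{proof}
Suppose that $(f,w)$ and $(\hat f,\hat w)$ give the same product and agree in
degrees below $N$. Then $\prod_i(u_i-s)(f_N-\hat f_N)=\hat w(N)-w(N)$. Setting
$u_1=s$ shows that both sides vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
If $w_r=w^{\tau_r}_{s_r,0,0}$ for $r\ge1$, then $Z^{(1)}=G^{\tau'}$ by
Theorem~\ref{thm:ref} and \eqref{unref}. By \eqref{tail}, $Z$ does not depend
on $s_1$.

Conversely, suppose that $Z$ does not depend on $s=s_1$. By \eqref{tail} with
$r=0$ and Lemma~\ref{lem:cancel}, neither does $X=Z^{(1)}$. By construction,
neither does $Y=Z^{(2)}$. For infinitely many $s$ we have
\begin{equation}\label{XY}
(1-su)\cdot X=\bigl((u-s)\cdot Y\bigr)*E[w_1].
\end{equation}
We find a triple $\tau$ with $X=G^{\tau'}$, $Y=G^\tau$ and
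$w_1=w^{\tau'}_{s,0,0}$ by induction on the degree, starting from
$\tau=(0,0,0)$.

Assume that these equalities hold in degrees below $N$. Put
$D=X_N-G^{\tau'}_N$ and $D'=Y_N-G^\tau_N$. Subtracting \eqref{key} for the
triple $\tau'$ from \eqref{XY} gives
\begin{equation}\label{DD}
\prod_i(1-su_i)\,D-\prod_i(u_i-s)\,D'=w_1(N)-w^{\tau'}_{s,0,0}(N).
\end{equation}
The left-hand side is a polynomial in $s$, and it is independent of the $u_i$
for infinitely many $s$. So its coefficients are constants:
\[
e_jD-e_{N-j}D'=k_j,\qquad 0\le j\le N,
\]
where $e_j$ are the elementary symmetric polynomials in $u_1,\dots,u_N$. The
equations with $j=0$ and $j=N$ give
\[
D=\frac{k_0-k_Ne_N}{1-e_N^2},\qquad D'=\frac{k_0e_N-k_N}{1-e_N^2}.
\]
There are three cases.
\begin{itemize}
\item If $N=1$, choosing $b=k_0$ and $a=-k_1$ makes $D=D'=0$.
\item If $N=2$, the equation $e_1(D-D')=k_1$ forces $D=D'$, because $D-D'$ is
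a function of $e_2$. Hence $D=D'=k_0/(1-u_1u_2)$. The parameter $c$ enters
$G_2^\tau$ and $G_2^{\tau'}$ through the term $c(1-t)/(1-u_1u_2)$, and does
not enter lower degrees. Choosing $c=k_0/(1-t)$ makes $D=D'=0$.
\item If $N\ge3$, then $e_1,e_{N-1},e_N$ are algebraically independent. So
$e_1D-e_{N-1}D'=k_1$ forces $D=D'=0$.
\end{itemize}
In each case \eqref{DD} then gives $w_1(N)=w^{\tau'}_{s,0,0}(N)$, which
completes the induction.

We now know that $Z^{(2)}=G^{\tau_2}$. If $Z^{(r)}=G^{\tau_r}$, then
\eqref{tail}, \eqref{key} and Lemma~\ref{lem:cancel} give
$w_r=w^{\tau_r}_{s_r,0,0}$ and $Z^{(r+1)}=G^{\tau_{r+1}}$. This proves
part~\textbf1.

For part \textbf2, choose $\delta,\eta$ so that $w^\tau_{s_0,\delta,\eta}$
agrees with $w_0$ at $m=1,2$. By \eqref{tail} and \eqref{key}, the sequences
$(1-s_0u)\cdot Z$ and $P^\tau_{s_0,\delta,\eta}$ agree in degrees $1$ and $2$.
If $Z$ is a Pfaffian sequence, then so is $(1-s_0u)\cdot Z$, and the two
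sequences coincide. Lemma~\ref{lem:cancel} gives
$w_0=w^\tau_{s_0,\delta,\eta}$. The converse is Theorem~\ref{thm:ref}.
\end{proof}

\section{The second family of inhomogeneities}\label{sec:xi}

In this section only, $F_\lambda$ is defined by \eqref{F} with
\[
\rho_k(u)=\prod_{j=0}^{k-1}\frac{u-p_j}{1-q_ju},\qquad
\phi_k(u)=\frac{\rho_k(u)}{1-q_ku}.
\]
For $p_r=s_r/\xi_r$ and $q_r=s_r\xi_r$ this is the function of \cite{BP18}, up
to a monomial in the $\xi_r$. Put
$\tau_{\mu,\nu}(x)=(\nu-x\mu,\ \mu-x\nu,\ x\mu\nu)$.

\begin{theorem}\label{thm:xi}
Let $\tau_1,\tau_2,\dots$ be triples and $w_1,w_2,\dots$ weights such that,
for each $r\ge1$, one of the following holds:
\begin{enumerate}[\rm(i)]
\item $p_r=q_r$, $\ \tau_{r+1}=\tau_r'$, and $w_r=w^{\tau_r}_{p_r,0,0}$;
\item $\tau_r=\tau_{\mu,\nu}(p_r)$, $\ \tau_{r+1}=\tau_{\mu,\nu}(q_r)'$, and
$w_r(m)=\nu^m(p_rq_r;t)_m$, for some $\mu,\nu$ that may depend on $r$.
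\end{enumerate}
Put $\tau=\tau_1'$ and $w_0=w^\tau_{p_0,\delta,\eta}$. Then \eqref{bdd} holds
with the Pfaffians $P^\tau_{p_0,\delta,\eta}$ and
$P^{\tau_M}_{q_M,\tilde\delta,\tilde\eta}$, once $w_M$ is replaced by
$w^{\tau_M}_{q_M,\tilde\delta,\tilde\eta}$.

Suppose also that the $\tau_r$ are bounded, the $u_i$ are distinct,
$u_iu_j\ne1$ for $i\le j$, and $\rho_M(u_i)\to0$ for all $i$. Then the partial
sums over $\lambda_1<M$ of the series in \eqref{main} converge to
$\prod_i(1-q_0u_i)^{-1}P^\tau_{p_0,\delta,\eta}(u_1,\dots,u_N)$.
\end{theorem}

For example, let $p_1,p_2,\dots$ be arbitrary and $q_r=p_{r+1}$. Then (ii) can
be used in every column, with $\mu$ and $\nu$ exchanged at each step.

\begin{proof}
Once \eqref{step} is known, the derivation of \eqref{bdd} and the passage to
the limit in \eqref{partial} apply unchanged. Only case (ii) of \eqref{step}
is new. Dropping indices and writing $\tau(x)=\tau_{\mu,\nu}(x)$, it states
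that
\begin{equation}\label{exch}
(1-qu)\cdot G^{\tau(p)}
=\bigl((u-p)\cdot G^{\tau(q)'}\bigr)*E\bigl[\nu^m(pq;t)_m\bigr].
\end{equation}
Put $\delta_*=\mu(q-p)$ and $\eta_*=\mu\nu(q-p)(t-pq)$. We claim that
$P^{\tau(p)}_{q,0,0}=P^{\tau(q)}_{p,\delta_*,\eta_*}$.

For the triple $\tau(x)$ we have $a+\eps b=(1-\eps x)(\nu+\eps\mu)$, and the
last factor of $Q$ in \eqref{type} equals
\[
\frac{(1-xu)(1-xu^{-1})(\nu+\mu u)(\nu+\mu u^{-1})}{(1-u^2)(1-u^{-2})}.
\]
So the two sequences have the same type. Their first terms both equal
$\nu-p\mu$ at $u=0$, and their second terms agree on $tu_1u_2=1$ by
\eqref{tuv}. By Lemma~\ref{lem:type}(i) they agree in degrees $1$ and $2$.
Being Pfaffian sequences, they coincide.

Now apply \eqref{key} to $P^{\tau(q)}_{p,\delta_*,\eta_*}$. Its weight has
$w(1)=\nu(1-pq)$, and \eqref{rec} becomes
\[
w(m+1)=\bigl(\nu-q\mu+(\mu-q\nu)pt^m\bigr)w(m)
+\mu\nu(q-pt^m)(1-pqt^{m-1})\,w(m-1).
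\]
The solution is $w(m)=\nu^m(pq;t)_m$, which proves \eqref{exch}.
\end{proof}

\section{Some specializations of the Littlewood identities}\label{sec:spec}

We return to the functions \eqref{phi}. We will use Schur's Pfaffian
\cite[Ch.~III.8]{Mac95}, written in the variables $(1+u_i)/(1-u_i)$:
\begin{equation}\label{schur}
\Pf_N\Bigl[\frac{u-v}{1-uv},\,1\Bigr]=\prod_{i<j}\frac{u_i-u_j}{1-u_iu_j}.
\end{equation}
Note also that for $\eta=c(1-\gamma)(t-s^2/\gamma)$, the coefficient of
$w(m-1)$ in \eqref{rec} factors as
\begin{equation}\label{gamma}
c\,(1-\gamma t^m)(1-s^2\gamma^{-1}t^{m-1}).
\end{equation}

\subsection{Reduction to even multiplicities}

Take $\tau=(0,0,1)$, $\delta=0$ and $\eta=(1-\gamma)(t-s_0^2/\gamma)$. All
weights vanish at odd $m$, and
\[
w_0(2k)=(\gamma t;t^2)_k\,(s_0^2/\gamma;t^2)_k,\qquad
\frac{w_r(2k)}{(t;t)_{2k}}=\frac{(s_r^2;t^2)_k}{(t^2;t^2)_k}\quad(r\ge1).
\]
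The kernel becomes
\[
A(u,v)=\frac{(u-v)\bigl((1-t)(1-s_0u)(1-s_0v)+\eta(1-uv)\bigr)}{(1-uv)(1-tuv)}.
\]
So \eqref{main} is the identity of \cite{Gav21}, and \eqref{bdd} is a bounded
version of it.

\subsection{Reduction to the identities of Fischer and Gangl}

For $\tau=(1,1,0)$ and $\delta=\eta=0$ we get $w_r(m)=(-s_r;t)_m$. By
\eqref{schur}, the right-hand side of \eqref{main} is
$\prod_i(1-u_i)^{-1}\prod_{i<j}\frac{1-tu_iu_j}{1-u_iu_j}$. This is
\cite[Theorem~1.1]{FG26}.

Next let $\kappa=t^{1/2}$ and
\[
\tau=(1+\kappa,\,1+\kappa,\,-\kappa),\quad
\delta=(\gamma-1)(\kappa-s_0/\gamma),\quad
\eta=-\kappa(1-\gamma^2)(t-s_0^2/\gamma^2).
\]
We have
\[
(1+\gamma\kappa^{m+1})(1+s\kappa^m/\gamma)-(1+\kappa)(1+st^m)
=-\kappa(1-\gamma\kappa^m)(1-s\kappa^{m-1}/\gamma).
\]
Together with \eqref{gamma}, used with $\gamma^2$ in place of $\gamma$, this
gives $w_0(m)=(-\gamma\kappa;\kappa)_m(-s_0/\gamma;\kappa)_m$. The weights
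$w_r$ are given by the same formula with $\gamma=1$ and $s_r$ in place of
$s_0$. Thus \eqref{main} evaluates the sum in \cite[Theorem~1.2]{FG26}.

\subsection{Reduction to the stable functions}

Let $s=0$, $\eta=ct$ and $c=\delta(a+\delta)$. Then \eqref{rec} gives
$w(m)=(a+\delta)^m$. From
\[
(1-uv)\,\frac{ug(u)-vg(v)}{u-v}=g(u)+g(v)-a
\]
we obtain $A(u,v)=\frac{u-v}{1-uv}B(u)B(v)$, so the Pfaffian factors by
\eqref{schur}. In particular, for
$\tau=(1+\alpha\beta,-\alpha-\beta,-\alpha\beta)$ and $\delta=-\alpha\beta$ we
have $w\equiv1$, and $P^\tau_{0,\delta,\eta}$ equals
\[
\Pi(u_1,\dots,u_N)=\prod_{i=1}^N\frac{(1-\alpha u_i)(1-\beta u_i)}{1-u_i^2}
\prod_{i<j}\frac{1-tu_iu_j}{1-u_iu_j}.
\]
Up to normalization, \eqref{main} is now the two-parameter identity of
\cite{CD21} and \cite[Theorem~C]{GK26}. Making the same choice at both ends in
Theorem~\ref{thm:bdd} gives its bounded version.

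\begin{corollary}
Let $M\ge2$ be even, let $s_0=s_M=0$, and let
$\tau=(1+\alpha\beta,-\alpha-\beta,-\alpha\beta)$. Then, with
$m_r=m_r(\lambda)$,
\[
\sum_{\lambda:\,\lambda_1\le M}\ \prod_{r=1}^{M-1}w^{\tau_r}_{s_r,0,0}(m_r)\;
\frac{F_\lambda(u_1,\dots,u_N)}{\prod_{r=0}^M(t;t)_{m_r}}
=\sum_{\eps\in\{\pm1\}^N}\Pi(u_1^{\eps_1},\dots,u_N^{\eps_N})
\prod_{i:\,\eps_i=-1}\rho_M(u_i).
\]
\end{corollary}

When all $s_r$ vanish, $F_\lambda/\prod_r(t;t)_{m_r}$ is the Hall--Littlewood
polynomial and $\rho_M(u)=u^M$. The corollary then reduces to the
two-parameter bounded Hall--Littlewood identity of Rains and Warnaar
\cite[Ch.~4]{RW21}, whose case $\alpha=\beta=0$ is due to Stembridge
\cite{Ste90}.

\end{document}
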